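\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\rA}{\mathsf{A}}
\newcommand{\rC}{\mathsf{C}}
\newcommand{\rD}{\mathsf{D}}
\newcommand{\rF}{\mathsf{F}}

\begin{document}

\title{Robust chaos with three tanks: From long superlattices to finite ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hybrid front model of a semiconductor superlattice is known to reduce,
for three high-field domains, to a tent map whose flat segments exclude
chaotic attractors. That reduction requires that no front reach the
collector. We remove this restriction and prove that the conclusion is then
reversed. Let $L$ be the sample length, $L_h$ the length at high field and
$p_h$ the minimal domain width. For $2L_h\le L\le 3L_h-2p_h$, outside at most
three explicit bands of width $3p_h$, every orbit is exponentially unstable
and a single nonatomic measure describes almost every orbit. Away from the
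ends of this range we also determine the periodic windows exactly. Both ends
are optimal up to $p_h$.
\end{abstract}

\maketitle

\paragraph*{Introduction.}

Charge fronts that are created, collide and leave a biased semiconductor can
produce irregular current oscillations. This has been seen in simulations of
bulk material \cite{CAN01} and of superlattices \cite{AMA02}. Amann, Peters,
Parlitz, Wacker and Sch\"oll \cite{AMA03} described it by a front model, and
showed that in a long sample the high-field domains behave like the tanks of
a switched arrival system. Without a minimal filling height such systems are
chaotic \cite{CHA93,SCH95}. With it, three tanks give a tent map with flat
segments, which has no chaotic attractor. To account for the chaos in their
simulations, the authors appealed to a small residual slope of these
segments. The bifurcations were later related to the universal U-sequence
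\cite{AMA05}.

The reduction in Ref.~\cite{AMA03} assumes $L>nL_h$ for $n$ tanks, so that no
front reaches the collector. Raising the voltage eventually violates this
assumption, and we know of no rigorous description of the chaotic regime of
the front model beyond that point. Here we extend the reduction to finite
samples and prove that three domains are chaotic for nearly all $L$ between
$2L_h$ and $3L_h$, with no residual slope. The mechanism is simple. A flat
segment erases the memory of the domain widths, but the \emph{position} of
the surviving domain retains it, and the collector converts this position
back into a width.

Our tools are established ones. Expanding cones are a standard way to prove
robust chaos \cite{BAN98,GLE19}. Planar maps with a degenerate branch have
been studied through one-dimensional return maps \cite{KOW05,SIM26}. We use a
theorem of Rychlik \cite{RYC83}, and the idea of counting invariant measures
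by the discontinuities that they meet \cite{LI78}.

\paragraph*{Modeling the front dynamics.}

We take the model of Ref.~\cite{AMA03} with the choices $r_c<1$ and $p_l=0$
made there. Between the emitter at $0$ and the collector at $L$ there are
$N_d$ depletion fronts $d_i$ and $N_a$ accumulation fronts $a_i$, ordered as
$d_1<a_1<d_2<\cdots$. The high-field domains are $[0,d_1]$,
$[a_1,d_2],\dots$, and their total length is $L_h$. Either $N_a=N_d-1$, or
$N_a=N_d$ and the last domain is $[a_{N_a},L]$. The rules are as follows.
\begin{enumerate}
\item[F1] The fronts move with velocities
\[
v_a=\frac{2N_d}{N_a+N_d},\qquad v_d=\frac{2N_a}{N_a+N_d}.
\]
\item[F2] Two fronts that meet are removed, and so is a front that
reaches $L$.
\item[F3] If $N_a/N_d<r_c$ and $d_1\ge p_h$, an accumulation front and then a
depletion front are injected at $0$. This detaches the first domain and opens
a new one.
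\end{enumerate}
If events coincide, F2 is applied first. Put $n=\lceil 1/(1-r_c)\rceil$. The
condition $N_a/N_d<r_c$ says that $N_a=N_d-1$ and $N_d<n$. Since
$v_a\ge v_d$, the gaps between domains never close.

\paragraph*{The $n$-tank model with outflow.}

Regard the domain widths as tank levels, and replace time by the distance $s$
travelled by the depletion fronts, $ds=v_d\,dt$. If $N_a=N_d-1=N\ge1$, each
detached domain shrinks at the rate $(v_a-v_d)/v_d=1/N$. If $N_a=N_d$, then
$v_a=v_d$, and only the first and the last width change. For every $L$ the
front model is therefore equivalent to these rules.
\begin{enumerate}
\item[T1] The first tank is filled at unit rate, and the other $N$ nonempty
tanks drain at rate $1/N$. Every leading edge $d_i$ advances at unit rate.
\item[T2] When a leading edge reaches $L$, that tank alone drains into the
first one, at unit rate, until it is empty. The remaining edges keep
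advancing, and no switch occurs.
\item[T3] Outside such an outflow, the server switches to an empty tank as
soon as one of the $n$ tanks is available and the first level is at least
$p_h$.
\end{enumerate}
Dropping T2 gives the model of Ref.~\cite{AMA03}.

From now on $n=3$. We measure lengths in units of $p_h$, write $H=L_h/p_h$,
and assume $H\ge2$ and $L>H+1$. We abbreviate
\begin{equation}
\Delta=L-H,\qquad \beta=H-\frac L2,\qquad \omega=\frac{3H-L}{2}.
\end{equation}
Just after a switch, the younger detached domain occupies $[0,x]$. The older
one has width $u=H-x$ and leading edge $e\in[H,L]$. It would arrive at the
collector with width
\[
w=u-(L-e)/2 ,
\]
and $w\le0$ means that it is annihilated on the way. The state space is
\[
X=\{(x,w):\ 1\le x\le H,\ \ \omega\le x+w\le H\}.
\]
Put $w^+=\max(w,0)$ and $\varphi=2x+w^+-H$.

If $\varphi<0$, that is $x<u-w^+$, the younger domain vanishes first. The
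server has then poured $2x$ and switches, and $w$ is unchanged. If
$\varphi\ge0$, the older domain is removed first, after the server has poured
$2(u-w^+)+w^+=H-\varphi$. Should this be less than $1$, filling continues up
to $1$. The surviving domain then has its edge at $e'=x+x'<L$, where $x'$ is
the amount poured. The Poincar\'e map $\Phi:X\to X$ is thus
\begin{equation}\label{map}
\begin{aligned}
\varphi<0:\quad & x'=2x, && w'=w,\\
\varphi\ge0:\quad & x'=\max(H-\varphi,1), && w'=\beta+\tfrac12(x-x').
\end{aligned}
\end{equation}
The time between switches lies in $[1,3H/2]$. The map is affine on each of
four regions,
\[
\begin{array}{lll}
\rD:& \varphi<0 & \text{(doubling)},\\
\rA:& 0\le\varphi\le H-1,\ w\le0 & \text{(annihilation)},\\
\rC:& 0\le\varphi\le H-1,\ w>0 & \text{(collector)},\\
\rF:& \varphi>H-1 & \text{(flat)},
\end{array}
\]
and $D\Phi$ denotes the matrix of the branch in use. States in $\rF$ have
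$u<1$, because $w^+\le u$. Every state with $u<1/2$ lies in $\rF$, and for
$w\le0$ the converse holds.

We first dispose of long and short samples. If $L\ge3H-1$, any step with
$\varphi\ge0$ gives $w'\le\beta+(H-1)/2\le0$. From then on
\begin{equation}\label{tent}
x'=\max(H-|2x-H|,\,1),
\end{equation}
which is the nonchaotic map of Ref.~\cite{AMA03}. If $L<2H$, the point
$((2H+L)/6,\beta)$ is a fixed point in the interior of $\rC$. The eigenvalues
on $\rC$ are $-1$ and $-1/2$, so all nearby orbits converge to cycles of
period at most two.

Between these regimes the behavior is different. We call $\Phi$
\emph{chaotic} if it has the following two properties.
\begin{enumerate}
\item[(E)] There are $c>0$ and $\theta>1$ with
$\|D\Phi^k(z)(1,0)^T\|\ge c\,\theta^k$ for all $z\in X$ and $k\ge0$.
\item[(M)] There are finitely many ergodic invariant probability measures
such that the empirical measures of Lebesgue almost every orbit converge
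weakly to one of them. Each is carried by countably many segments and is
absolutely continuous with respect to length on them.
\end{enumerate}
In particular, every orbit has a positive Lyapunov exponent and every cycle
is linearly unstable.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $2H\le L\le3H-2$. Suppose that
neither $L$ nor $L-H$ lies in an interval $(2^k-3,\,2^k)$ with integer $k$.
Then $\Phi$ is chaotic, and there is exactly one measure in} (M).

\medskip\noindent\textbf{Theorem 2.} \emph{Let $2H+2\le L\le 3H-4$. Then
$\Phi$ is chaotic unless, for some integer $k$,}
\begin{equation}\label{win}
\begin{gathered}
2^k-\tfrac52<L-H\le2^k-1\\
\text{or}\quad 2^k-2<L\le2^k-1 .
\end{gathered}
\end{equation}
\emph{In the interior of either window, an open set of states is attracted to
periodic orbits.}

\medskip
We write (H1) for the hypotheses of Theorem 1, and (H2) for those of
Theorem 2 with the windows (\ref{win}) excluded. Both imply $\beta\le0$,
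$\omega\ge1$, $\Delta\ge4$ and $H\ge3$. Under (H1) we also have $L\ge8$, and
either $\Delta\le5$ or $\Delta\ge8$. In the range of Theorem 2, $H\ge6$.

\paragraph*{Growth of perturbations.}

Write a tangent vector as $\delta x\,(1,-\rho)$. By (\ref{map}), one step acts
as follows:
\begin{equation}\label{cone}
\begin{array}{lll}
\rD:&\delta x'=2\,\delta x,&\rho'=\rho/2,\\[2pt]
\rA:&\delta x'=-2\,\delta x,&\rho'=3/4,\\[2pt]
\rC:&\delta x'=-(2-\rho)\,\delta x,\ &\rho'=\dfrac{3-\rho}{2(2-\rho)}.
\end{array}
\end{equation}
These steps preserve the cone $0\le\rho\le1$ and never decrease $|\delta x|$
in it. Collector steps cannot follow one another for long.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $\beta\le0$. If a step $\rA$ or
$\rC$ is followed by $\rC$, the next step is $\rA$ or $\rF$.}

\emph{Proof.} Number the three states $0,1,2$. We have
$x_1=2H-2x_0-w_0^+$, $x_2=2H-2x_1-w_1$ and $x_1-x_0=2\beta-2w_1$, with
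$w_1>0$. Hence
\[
w_2=\beta+\tfrac12(x_1-x_2)=3\beta-\tfrac12(3w_1+w_0^+)<0 .
\]
From $x_1\le2H-2x_0$ and $2w_1\le x_0-x_1$ we get $3x_1+4w_1\le2H$. Therefore
$x_2\ge2H/3$, and $\varphi>0$ at the third state. \hfill$\square$

\medskip
Now follow a state in $\rF$, with $u\in[0,1)$, and put $\sigma=(u+1)/2$. Its
image is $(1,W)$, where
\begin{equation}\label{W}
W=\omega-\sigma>0,\qquad \varphi(x,W)=2x-\Delta/2-\sigma .
\end{equation}
So $x$ doubles until it equals $q$, the least power of two with
$4q\ge\Delta+2\sigma$. Since $\Delta\ge4$, we have $q\ge2$, and minimality
gives $2q<\Delta+2\sigma$. Applying the branch $\rC$ to $(q,W)$ gives a state
$z_1$ with
\begin{equation}\label{z1}
\begin{aligned}
x_1&=\omega+\sigma-(2q-\Delta),\\
u_1&=\tfrac12(4q-1-\Delta-u),\\
w_1&=\tfrac14[3(2q-\Delta)-2\sigma]=\tfrac14[3(\omega-x_1)+\sigma].
\end{aligned}
\end{equation}

\noindent\textbf{Lemma 2.} \emph{Under} (H1), \emph{or in the range of
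Theorem 2, the state $(q,W)$ does lie in $\rC$. Moreover $w_1<1$, and
$w_1\le0$ whenever $x_1>(H-1)/2$.}

\emph{Proof.} For the first claim we need $x_1\ge1$. From
$2q-\Delta<2\sigma$ we get $x_1>\omega-\sigma$ and $w_1<\sigma<1$. Under
(H1), $\Delta>2q-2$ forces
\begin{equation}\label{qD}
2q\le\Delta ,
\end{equation}
so $x_1\ge\omega+\sigma>1$ and $w_1<0$. In the range of Theorem 2 we have
$2\le\omega\le H/2-1$, so $x_1>1$. There $w_1>0$ would give
$x_1<\omega+1/3<(H-1)/2$. \hfill$\square$

\medskip
Thus every flat step begins a string $\rF\rD\cdots\rD\rC$ of bounded length.
The flat step maps $(\delta x,\delta w)$ to the vertical vector
$(0,\delta x/2)$. The doublings leave this vector unchanged, and the collector
step turns it into $(-\delta x/2,\delta x/4)$. The string therefore halves
$|\delta x|$ and returns the vector to the cone with $\rho=1/2$.

Call the part of an orbit from one visit to $\rF$ to the next a \emph{round},
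and the factor by which it multiplies $|\delta x|$ its \emph{gain}. Let $u'$
be the value of $u$ at the next visit, and let $z_2,z_3$ be the successors of
$z_1$. There are three kinds of rounds.

\emph{Long rounds:} $z_1,z_2\notin\rF$. By (\ref{cone}), the steps at $z_1$
and $z_2$ contribute at least $2\cdot\frac74$ if $z_1\in\rD$, and at least
$2\cdot\frac54$ if $z_1\in\rA$. If $z_1\in\rC$, they contribute
$\frac32\cdot2$ by Lemma 1. The gain has reached $5/4$ at $z_3$ and does not
decrease afterwards.

\emph{Contracting rounds:} $z_1\in\rF$, with gain $1/2$. Here $x_1>H-1$, so
$w_1\le0$ by Lemma 2, and
\begin{equation}\label{K}
u'=K-\frac u2\in[0,\tfrac12),\qquad K=\tfrac12(4q-1-\Delta).
\end{equation}
Hence $0\le K<1$, that is $4q-3<\Delta\le4q-1$. This is impossible under
(H1). Under (H2) it forces $K\ge3/4$.

In that case the next round has the same $q$, since $u'<2K$ and
$2q<\Delta$. It has $u_1=K-u'/2\in(\frac12,1)$, so $w_1\le0$ and
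$z_1\in\rA$. Then $z_2=(2u_1,\omega-3u_1/2)$ lies in $\rD$, because
$\max(4u_1,\omega+5u_1/2)<H$. Finally $x_3=4u_1<H-1$, so $z_3\notin\rF$, and
$\rho=3/8$ at $z_3$. A contracting round is therefore followed by a long
round with gain at least $\frac12\cdot2\cdot2\cdot\frac{13}8=\frac{13}4$.

\emph{Neutral rounds:} $z_1\notin\rF$ and $z_2\in\rF$. If $z_1\in\rD$, then
$x_2>H-1$ gives $x_1>(H-1)/2$. Otherwise the same bound follows from
$\varphi(z_1)\ge0$ and $w_1<1$. By Lemma 2, $w_1\le0$. So
$z_1\in\rD\cup\rA$, the gain is $1$, and $x_2=2\min(x_1,u_1)$.

Also $w_2\le0$. For $z_1\in\rD$ this is clear, and for $z_1\in\rA$ it follows
from $x_1=H-x_2/2<(H+1)/2<x_2$. Consequently
\begin{equation}\label{J}
u'=|J-u|<\tfrac12,\qquad J=4q-1-L .
\end{equation}
Hence $-\frac12<J<\frac32$, that is $4q-\frac52<L<4q-\frac12$. This
determines $q$, and it is impossible under (H1). Under (H2) we have
$J\notin[0,1)$. If $J\ge1$, then $|J-u'|>1/2$, so the next round is not
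neutral. If $J<0$, each neutral round increases $u$ by $|J|$. In both cases
the number of consecutive neutral rounds is bounded.

We can now prove (E). Divide the rounds of an orbit into groups, each ending
with the next long round. A group contains a bounded number of rounds, and
its gain is at least $5/4$. By Lemma 1, of any three consecutive steps outside
the strings $\rF\rD\cdots\rD\rC$ at least one doubles $|\delta x|$. A group of
$T$ steps therefore also has gain at least $c_0\,2^{T/3}$, where $c_0>0$
depends only on $H$ and $L$. Choose $\theta\in(1,2^{1/3}]$ with
\[
\max(5/4,\ c_0\,2^{T/3})\ge\theta^T\quad\text{for all }T .
\]
A bound of the form $c_0\,2^{T/3}$ holds as well for the norm of the vector
before the first flat step and during an unfinished last group. Multiplying
these estimates gives (E) under (H1) and under (H2).

It remains to look inside the windows, where we put $q=2^{k-2}$. In the
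interior of the first window, $0<K<3/4$. For $u$ near $2K/3<1/2$, this $q$
satisfies $2q<\Delta+u+1\le4q$, and (\ref{z1}) gives $z_1\in\rF$. The return
map is the contraction $u\mapsto K-u/2$, so there is an attracting cycle.

In the interior of the second window, $0<J<1$. For $u$ near $J/2$, the same
two inequalities hold, because $4q=L+1+J$ and $L\ge2H$. Now
$x_1=(H-J+u)/2$ lies between $(H-1)/2$ and $H/2$. By Lemma 2, $z_1\in\rD$,
and then $u_2=J-u<1/2$. The return map is the involution $u\mapsto J-u$, so
an open set of states is eventually periodic. This proves the last statement
of Theorem 2.

\paragraph*{The invariant measures.}

The branches $\rA$ and $\rF$ have rank one, since the image of a state depends
only on $u$. Let $S$ be the disjoint union of $S_{\rA}=[\frac12,\frac H2]$ and
$S_{\rF}=[0,1)$, and denote this image by
\[
\iota(u)=\begin{cases}(2u,\ \omega-3u/2),&u\in S_{\rA},\\
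(1,\ \omega-(u+1)/2),&u\in S_{\rF}.\end{cases}
\]
For $t\in S$, let $G(t)\in S$ record the region and the value of $u$ at the
first visit of the orbit of $\iota(t)$ to $\rA\cup\rF$. Let $\tau(t)$ be the
number of steps from $\iota(t)$ to $\iota(G(t))$.

By Lemma 1, an itinerary in the letters $\rD$ and $\rC$ can contain $\rC\rC$
only at its end. It thus consists of an optional $\rC$, some blocks
$\rD^m\rC$ with $m\ge1$, and a tail $\rD^i$ ($i\ge0$) or $\rC$. For a vector
in the cone, a block multiplies $|\delta x|$ by
$2^{m+1}-\rho\ge3\cdot2^{m-1}$, and
\[
\sum_{m\ge1}\frac1{3\cdot2^{m-1}}=\frac23<1 .
\]
Let $g(\xi)$ be the resulting lower bound for the expansion along the
itinerary $\xi$. For some $r>1$ it follows that
\begin{equation}\label{sum}
\sum_\xi \frac{r^{|\xi|}}{g(\xi)}<\infty .
\end{equation}

The regions $\rD$, $\rC$, $\rA$ are convex, and $\rF$ is a union of two convex
sets. On a segment with direction in the cone, the points with itinerary
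$\xi$ therefore form an interval of $x$-length at most $H/g(\xi)$. By
(\ref{sum}), those that avoid $\rA\cup\rF$ for $k$ steps have measure
$O(r^{-k})$. This applies to horizontal segments, to $\iota(S_{\rA})$, and to
the finitely many segments (\ref{z1}) reached from $\iota(S_{\rF})$.

Hence $G$ is defined almost everywhere and $\tau$ is integrable. The map $G$
is affine on countably many intervals, and its inverse slopes have a finite
sum. The same is true of every power $G^j$. By (E), all slopes of $G^j$
exceed $2$ in modulus when $j$ is large.

We use the following case of Rychlik's theorem \cite{RYC83}. \emph{Suppose an
interval map is affine on countably many disjoint open intervals of full total
measure, with slopes $\kappa_i$ satisfying $\inf|\kappa_i|>1$ and
$\sum1/|\kappa_i|<\infty$. Then it has finitely many ergodic absolutely
continuous invariant probabilities. Their densities have bounded variation,
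and the Ces\`aro averages of the images of normalized Lebesgue measure
converge in $L^1$ to a convex combination of them.} This applies to $G^j$.
Averaging over $j$ consecutive iterates gives the same conclusions for $G$.

Each such measure $\nu$ of $G$ has a bounded density, so
$\int\tau\,d\nu<\infty$. It lifts to the ergodic $\Phi$-invariant probability
\[
\mu=\frac1{\int\tau\,d\nu}\sum_{i\ge0}
(\Phi^i\circ\iota)_*\bigl(\nu|_{\{\tau>i\}}\bigr).
\]
Tangent vectors never vanish, so $\mu$ is absolutely continuous along
countably many segments. By Birkhoff's theorem, the orbit of $\iota(t)$ is
typical for $\mu$ for $\nu$-almost every $t$.

Let $E$ be the set of $t$ that are typical for none of the measures $\mu$. It
is null for every $\nu$, and $G^{-1}E=E$ up to a null set. The Ces\`aro
convergence then shows that $E$ has zero length. Almost all of each horizontal
segment in $X$ is carried to $S$ by affine maps of nonzero slope, so Fubini's
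theorem gives (M). This completes the proof of Theorem 2, and of Theorem 1
except for uniqueness.

\paragraph*{Uniqueness of the attractor.}

Assume (H1), and fix one of the measures $\nu$. Its density has bounded
variation, so it is positive on an open interval $I$. By an \emph{arc} we mean
the graph of a continuous piecewise affine function $w(x)$ over an open
interval, with slopes in $[-1,0]$, that is traced by some $\Phi^i\circ\iota$
on a subinterval of $I$. Its \emph{extent} is its length in $x$. Arcs exist by
(\ref{cone}) and (\ref{z1}), and $\varphi$ increases strictly along them. An
arc \emph{crosses} if $\varphi$ takes both signs on it.

We need one refinement of (\ref{cone}) for the orbits of $\iota(S)$. Consider
a step $\rC$ that is followed by $\rD$. By Lemma 1, and because $\rF$ is
always followed by $\rD$, it is also preceded by $\rD$. It is thus entered
with $\rho\le1/2$ or with a vertical vector, and left with $\rho\le5/6$.
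Consequently every nonvertical vector enters $\rD$ with $\rho\le5/6$. For a
nonvertical vector this improves the first bound to
\begin{equation}\label{rho}
\rho\le5/12\quad\text{at a step $\rC$ followed by $\rD$}.
\end{equation}

\noindent\textbf{Lemma 3.} \emph{Some arc crosses.}

\emph{Proof.} Suppose not. Then every arc lies in $\varphi<0$ or in
$\varphi>0$. An arc that avoids $\rF$ is mapped to an arc of no smaller
extent, and three such steps at least double the extent. As extents are at
most $H$, every arc has an image that meets $\rF$.

Let $\Gamma$ be an arc of extent $\ell$ that meets $\rF$. The level
$\varphi=H-1$ divides it into $\Gamma_1\subset\rF$ and a possibly empty
$\Gamma_2$, with extents $\ell_1+\ell_2=\ell$. By (\ref{qD}), $q$ does not
depend on $u$, and all rounds are long. So $\Gamma_1$ has an image that is an
arc of extent at least $\frac54\ell_1$.

The arc $\Phi(\Gamma_2)$ has an endpoint $(1,W_*)$, given by (\ref{W}) with
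some $u_*\in[\frac12,1]$. Since $\varphi(1,W_*)<0$, this arc lies in $\rD$.
The first step thus expands $\Gamma_2$ by $2-\rho$ with $\rho\le5/12$, by
(\ref{rho}). Here we treat $\rA$ as the case $\rho=0$ of $\rC$. If
$\Delta\ge8$, then $\varphi(2,W_*)<0$ too, and three steps expand $\Gamma_2$
by $4(2-\rho)>6$.

Otherwise $4\le\Delta\le5$, and $0<\varphi(2,W_*)<H-1$. By (\ref{z1}), the
image of $(2,W_*)$ has $\varphi\ge2x-H=L-7+u_*>0$. If $\Phi^2(\Gamma_2)$ met
$\rF$, its part outside $\rF$ would be mapped to an arc joining this image to
a point with $x=1$ and $\varphi<0$. That arc would cross. The third step is
therefore $\rA$ or $\rC$, and by (\ref{cone}) the three steps expand
$\Gamma_2$ by at least
\[
2(2-\rho)\Bigl(2-\frac{3-\rho}{4(2-\rho)}\Bigr)
=\frac{13-7\rho}{2}\ge\frac{121}{24}.
\]
In all cases we find an arc of extent at least
\[
\max\Bigl(\frac54\,\ell_1,\ \frac{121}{24}\,\ell_2\Bigr)
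\ge\frac{\ell}{\frac45+\frac{24}{121}}=\frac{605}{604}\,\ell .
\]
Repetition produces arcs of unbounded extent, a contradiction.
\hfill$\square$

\medskip
On a crossing arc, take the piece where $0<\varphi<\eta$, for a small
$\eta<1/2$. By (\ref{map}), its image has $u=\varphi$ and lies in $\rF$. A
power of $G$ therefore maps a subinterval of $I$ affinely onto
$(0,\eta)\subset S_{\rF}$. By invariance, the density of $\nu$ is positive
almost everywhere on $(0,\eta)$.

This holds for each of the finitely many measures $\nu$, so no two of them are
mutually singular. Distinct ergodic measures are mutually singular, so there
is only one. Theorem 1 is proved.

\paragraph*{Discussion.}

For given $H$, the range $2H\le L\le3H-2$ meets at most three of the bands
excluded in Theorem 1, and their total length is at most $9$. The chaotic
fraction of the interval $2L_h\le L\le3L_h$ therefore tends to one as
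$p_h/L_h\to0$. The chaotic parameter set has nonempty interior, so the chaos
is robust. A small $p_h$ is not required. At $H=4$ the map (\ref{tent}) has
the superstable cycle $1\to2\to4\to1$, whereas Theorem 1 gives chaos for every
$L\in[8,9]$.

The range cannot be widened appreciably. Stable cycles exist for $L<2H$, and
the map (\ref{tent}) applies for $L\ge3H-1$. Theorem 2 shows that bands at the
stated positions must be excluded. Three tanks are also the least possible
number: for $n=2$ every switch produces the same state, so the motion is
periodic.

Some cases remain open. We have not treated the strip $3H-2<L<3H-1$, the right
endpoints of the windows (\ref{win}), or the parts of the bands outside the
range of Theorem 2. For $L<2H$ our statement is only local. The rules T1--T3
hold for every $n$, but the theorems concern $n=3$. They are results about the
front model, and we have not tested them against the microscopic transport
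equations.

\paragraph*{Conclusions.}

With one additional rule for outflow, the tank description of front dynamics
extends to samples of finite length. For three tanks it gives a planar
piecewise affine map that contains the tent map with flat segments as its
long-sample case. The absence of chaos is a property of that case. For nearly
all lengths between $2L_h$ and $3L_h$, the collector restores the information
lost at the minimal filling height, and almost every orbit follows the
statistics of a single chaotic attractor.

\begin{thebibliography}{99}
\bibitem{CAN01} I.~R. Cantalapiedra, M.~J. Bergmann, L.~L. Bonilla, and
S.~W. Teitsworth, Phys. Rev. E \textbf{63}, 056216 (2001).
\bibitem{AMA02} A. Amann, J. Schlesner, A. Wacker, and E. Sch\"oll,
Phys. Rev. B \textbf{65}, 193313 (2002).
\bibitem{AMA03} A. Amann, K. Peters, U. Parlitz, A. Wacker, and E. Sch\"oll,
Phys. Rev. Lett. \textbf{91}, 066601 (2003).
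\bibitem{CHA93} C. Chase, J. Serrano, and P.~J. Ramadge,
IEEE Trans. Autom. Control \textbf{38}, 70 (1993).
\bibitem{SCH95} T. Sch\"urmann and I. Hoffmann,
J. Phys. A \textbf{28}, 5033 (1995).
\bibitem{AMA05} A. Amann and E. Sch\"oll,
J. Stat. Phys. \textbf{119}, 1069 (2005); see also A. Amann, dissertation,
Technische Universit\"at Berlin (2004).
\bibitem{BAN98} S. Banerjee, J.~A. Yorke, and C. Grebogi,
Phys. Rev. Lett. \textbf{80}, 3049 (1998).
\bibitem{GLE19} P.~A. Glendinning and D.~J.~W. Simpson, arXiv:1906.11969.
\bibitem{KOW05} P. Kowalczyk, Nonlinearity \textbf{18}, 485 (2005).
\bibitem{SIM26} D.~J.~W. Simpson, arXiv:2606.08901.
\bibitem{RYC83} M. Rychlik, Studia Math. \textbf{76}, 69 (1983).
\bibitem{LI78} T.-Y. Li and J.~A. Yorke,
Trans. Amer. Math. Soc. \textbf{235}, 183 (1978).
\end{thebibliography}

\end{document}
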